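\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{fact}{Fact}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\mG}{\mathcal{G}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mA}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\hx}{\widehat{x}}
\newcommand{\htax}{\widehat{t}}
\newcommand{\hp}{\widehat{p}}

\title{Distributed Mechanisms with Learning Guarantees\\ and Optimal Message Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the allocation of $K$ private goods, or of a public good with $K$ features, among $N$ strategic agents who communicate on a strongly connected directed graph. The known distributed mechanisms that are efficient, budget balanced at equilibrium and contractive need $(N+1)K$ numbers from every agent, and must be tuned to a bound on the curvature of the utilities. We determine the optimal message dimension for the worst-case graph. For private goods it is $2K$, once $N>4K$. For public goods it is $(N-1)K$. If no curvature bound is known to the designer, contractive mechanisms still exist, and the optimum is $(N-1)K$ for both problems. The lower bounds for private goods assume a smooth mechanism. We also give bounds for individual graphs. For public goods the optimal average dimension per feature is, up to logarithmic factors, the average length of the shortest cycle through an agent. On every undirected graph, the optimal total dimension without a curvature bound lies between $(2N-2)K$ and $(2N-1)K$.
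\end{abstract}

\section{Introduction}

A mechanism is distributed if each agent's allocation and tax can be computed from her own message and those of her neighbors. Sinha and Anastasopoulos~\cite{SA} constructed such mechanisms for the private goods (Walrasian) and public goods (Lindahl) problems on every strongly connected graph. Their games have a unique Nash equilibrium (NE), which is efficient and budget balanced. The best response is a contraction, so by a theorem of Healy and Mathevet~\cite{HM} all Adaptive Best-Response (ABR) dynamics converge. The construction has two costs. First, every agent quotes a proxy for every agent, so a message has dimension $(N+1)K$. Second, the parameters depend on a known bound $\eta$ on the curvature of the utilities.

On the first point, \cite{SA} asks for a mechanism of average dimension $o(N)$, and suggests that this may require restricting the graph or $\eta$. Heydaribeni and Anastasopoulos~\cite{HA} obtain dimension linear in the degree, for rate allocation with messages exchanged on an undirected tree. They give no learning guarantee, and they pose the tradeoff between dimension and convergence as an open problem. Wei and Anastasopoulos~\cite{WA} design a distributed mechanism for energy communities, with a learning algorithm for its centralized version. The recent mechanism of Garjani, Shokri and Kebriaei~\cite{GSK} has dimension $2K$ and a convergent algorithm, but its taxes use sums over all agents. For broadcast communication, minimal message spaces are studied in~\cite{RR}, and \cite{HM} shows that contractive Walrasian or Lindahl mechanisms need more than one dimension. We know of no contractive distributed mechanism for general graphs with smaller messages than those of~\cite{SA}.

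This paper determines how far both costs can be reduced. Table~\ref{tab} gives the optimal dimension for the worst-case graph. For private goods, constant dimension is possible with no restriction on the graph or on the size of $\eta$. For public goods, restricting $\eta$ does not help, and the graph must be restricted. Let $\bar g$ be the average, over agents, of the length of the shortest cycle through the agent. For contraction in the kind of norm used in~\cite{SA}, average dimension $o(N)$ is attainable if and only if $\bar g=o(N)$. Finally, we give a mechanism with no parameters. It is contractive for every $\eta$, and its Cournot and averaging dynamics converge for all differentiable strictly concave utilities.

\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}\hline
 & $\eta$ known & $\eta$ unknown\\ \hline
Mechanisms of~\cite{SA} & $(N+1)K$ & --\\ \hline
Optimum, private goods & $2K$ \ (for $N>4K$) & $(N-1)K$\\ \hline
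Optimum, public goods & $(N-1)K$ & $(N-1)K$\\ \hline
\end{tabular}
\caption{Message dimension per agent on the worst-case graph, $N\ge3$ (Theorem~\ref{main}).}
\label{tab}
\end{table}

Several ingredients come from earlier work. Quadratic penalties that make agents relay messages, and geometric discounting along paths, are from~\cite{SA}. Subtree sums as messages are from~\cite{HA}. Quadratic public goods taxes go back to Groves and Ledyard~\cite{GL}. The parameter-free mechanism is designed so that its best response is the primal-dual method of multipliers~\cite{ZH}, with relays inserted; the nonexpansiveness of that method is known~\cite{SHK}. The lower bounds use an argument familiar from guessing games on graphs~\cite{Riis}, region growing~\cite{LR,ENSS}, and the Fej\'er kernel method for power sums~\cite{Mont}. The number $N-1$ also appears as the minimal memory of frugal resolvent splittings~\cite{MT}, a model without incentives or a prescribed graph.

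Section~\ref{secmodel} states the model. Sections~\ref{secpr}--\ref{secfree} present three mechanisms and their equilibria. Section~\ref{seclearn} gives the learning guarantees and Section~\ref{seclow} the lower bounds. Proofs are in the appendices.

\section{Model}\label{secmodel}

The agents $\mN=\{1,\dots,N\}$, $N\ge2$, are the vertices of a strongly connected directed graph $\mG$ without loops. An edge from $i$ to $j$ means that $i$ hears $j$, and $\mN(i)$ is the set of agents that $i$ hears. The distance from $i$ to $j$ is $d(i,j)$. Cycles are always directed. Let $g_i$ be the length of a shortest cycle through $i$, and let $\bar g=\frac1N\sum_ig_i$. The graph is \emph{undirected} if the reverse of each edge is an edge, in which case every $g_i$ is $2$. We write $|\cdot|$ for the Euclidean norm.

Agent $i$ has a privately known utility $v_i:\R^K\to\R$. Let $\mV$ be the class of profiles of differentiable strictly concave utilities for which the allocation problem below has a solution. For $\eta>1$, let $\mV_\eta\subset\mV$ consist of the $C^2$ profiles whose Hessians have all eigenvalues in $[-\eta,-1/\eta]$. For $K=1$, or for separable utilities, this is the assumption of~\cite{SA} with the endpoints included. For other utilities \cite{SA} assumes a diagonally dominant inverse Hessian, which we do not need.

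\subsection{Private goods allocation problem}

Given $c\in\R^K$, the efficient allocation $x^*$ maximizes $\sum_iv_i(x_i)$ subject to $\sum_ix_i=c$. Let $q^*$ be the common value of the gradients $\nabla v_i(x_i^*)$, and let $f_i^*=x_i^*-c/N$. We say that a pair $(q,f)$ \emph{fits} agent $i$ if $\nabla v_i(c/N+f)=q$.

\subsection{Public goods allocation problem}

The efficient allocation $x^*$ maximizes $\sum_iv_i(x)$ over $x\in\R^K$. Here let $q^*=x^*$, and let $f_i^*=\nabla v_i(x^*)$ be the Lindahl price of agent $i$. A pair $(q,f)$ \emph{fits} agent $i$ if $\nabla v_i(q)=f$.

In both problems, $(q^*,f^*)$ is the unique solution of the optimality conditions
\begin{equation}\label{kkt}
(q,f_i)\text{ fits agent }i\text{ for every }i,\qquad \sum_if_i=0 .
\end{equation}
On $\mV_\eta$, the pairs that fit $i$ form the graph of a map $f=\phi_i(q)$ defined on all of $\R^K$. Averaging its Jacobian along a segment shows that its increments satisfy
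\begin{equation}\label{incr}
\Delta\phi_i=-H_i\,\Delta q\quad\text{for some symmetric $H_i$ with spectrum in }[1/\eta,\eta].
\end{equation}

\section{A mechanism for the private goods problem}\label{secpr}

\subsection{Definitions}

A \emph{distributed mechanism} gives agent $i$ a message space $\R^{D_i}$, an allocation $\hx_i(m)\in\R^K$ and a tax $\htax_i(m)\in\R$. Both functions depend only on $m_i$ and $(m_j)_{j\in\mN(i)}$. We write $D(F)=\sum_{i\in F}D_i$ and $D=D(\mN)$. The payoff is $u_i=v_i(\hx_i)-\htax_i$. The joint best response is $\beta$, and its components carry a tilde.

\begin{definition}[Admissible and Regular Mechanisms]
A distributed mechanism is \emph{admissible} on a class of profiles if all $\hx_i,\htax_i$ are continuous and, for each profile in the class, $\beta$ is single-valued, there is exactly one NE, and every agent receives the efficient allocation there. It is \emph{regular} if all $\hx_i,\htax_i$ are $C^2$ and, for each quadratic profile in the class, the Hessian of each $u_i$ in $m_i$ is negative definite at the NE.
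\end{definition}

A mechanism is \emph{budget balanced} if the taxes sum to zero at the NE. It has \emph{competitive taxes} if $\htax_i=q^*\cdot f_i^*$ at the NE. These are the Walrasian or Lindahl payments, and they balance the budget by~\eqref{kkt}. The mechanisms of~\cite{SA} are regular and have competitive taxes.

\subsection{Mechanism}

Fix a root agent $o$ and two spanning trees rooted at $o$.
\begin{itemize}
\item In the \emph{broadcast tree}, the parent of $i\ne o$ is an agent $n(i)\in\mN(i)$ with $d(n(i),o)=d(i,o)-1$. The subtree of $i$ has $k_i$ vertices. We also fix any $n(o)\in\mN(o)$.
\item In the \emph{collection tree}, the parent of $j\neq o$ is an agent $i$ who hears $j$ and has $d(o,i)=d(o,j)-1$. The children of $i$ form the set $C(i)$, and the subtree of $i$ has $\nu_i$ vertices.
\end{itemize}
Every agent quotes a price $q_i\in\R^K$, and every $i\ne o$ also quotes $s_i\in\R^K$. Thus $D_i\le2K$. Agent $i$ can observe $\check q_i=q_{n(i)}$ and $S_i=\sum_{j\in C(i)}s_j$. With $\epsilon=2\eta/(\eta^2+1)$, define
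\begin{subequations}\label{mechA}
\begin{align}
\hx_i&=\frac cN+\frac1\epsilon\Big(s_i-S_i+(k_i-1)q_i-k_i\check q_i\Big),\qquad i\ne o,\\
\hx_o&=\frac cN+\frac1\epsilon\Big((N-1)q_o-S_o\Big),\\
\htax_i&=\check q_i\cdot\Big(\hx_i-\frac cN\Big)+\frac{N-1}{2\epsilon}|q_i-\check q_i|^2,\qquad i\in\mN .
\end{align}
\end{subequations}

\subsection{Results}

\begin{proposition}[Full Implementation and Budget Balance]\label{FIA}
Mechanism~\eqref{mechA} is admissible and regular on $\mV_\eta$ and has competitive taxes. Moreover $\sum_i\hx_i(m)=c$ for every message profile $m$.
\end{proposition}
\begin{proof} See Appendix~\ref{appAB}. \end{proof}

At equilibrium, $s_i$ is the sum of $q^*+\epsilon f_j^*$ over the subtree of $i$. Each summand is the price after one step of adjustment to agent $j$'s own excess demand. That step is a contraction for each agent separately, so these quantities can be added along the tree without losing contraction.

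\section{A mechanism for the public goods problem}\label{secpub}

Keep the trees, the components $q_i,s_i$ and the constant $\epsilon$. Now $q_i$ is a proposed level of the public good. To tell each agent her personal price, we return $s_j$ to agent $j$ along a cycle.

For each $j\ne o$ fix a shortest cycle $Z_j$ through $j$. Put $s_j^j=s_j$, and let every other agent $i$ on $Z_j$ quote a copy $s_i^j\in\R^K$. Write $\check s_i^j$ for the copy that $i$ hears from the next agent on $Z_j$, and $\check s_i=\check s_i^i$. Then
\begin{equation}\label{dimB}
D_i\le NK,\qquad D/N\le(\bar g+1)K ,
\end{equation}
so the average dimension on an undirected graph is at most $3K$. With $\delta=1/(2N(\eta^2+1))$, define
\begin{subequations}\label{mechB}
\begin{gather}
\hx_i=\check q_i+\delta(s_i-\check s_i),\qquad \hp_i=\frac{\check s_i-S_i-\check q_i}{\epsilon},\qquad i\ne o,\\
\hx_o=q_o,\qquad \hp_o=\frac{(N-1)\check q_o-S_o}{\epsilon},\\
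\htax_i=\hp_i\cdot\hx_i+\frac{N-1}{2\epsilon}|q_i-\check q_i|^2+\frac{\delta}{2\epsilon}|s_i-\check s_i|^2+\sum_{j\ne i:\ i\in Z_j}|s_i^j-\check s_i^j|^2 .
\end{gather}
\end{subequations}
The third tax term is omitted for $i=o$.

\subsection{Results}

\begin{proposition}[Full Implementation and Budget Balance]\label{FIB}
Mechanism~\eqref{mechB} is admissible and regular on $\mV_\eta$ and has competitive taxes.
\end{proposition}
\begin{proof} See Appendix~\ref{appAB}. \end{proof}

\section{A parameter-free mechanism for both problems}\label{secfree}

Choose a set $T$ of $N-1$ edges of $\mG$ that forms a spanning tree when directions are ignored. Let $E_i$ be the set of edges of $T$ with endpoint $i$. For $e\in T$, let $Z_e$ be a shortest cycle containing $e$. Agent $i$ quotes $q_i\in\R^K$, and also $z_{ie}\in\R^K$ for every $e$ with $i\in Z_e$. Thus $D_i\le NK$, and $D=(3N-2)K$ on an undirected graph.

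As before $\check q_i=q_{n(i)}$. Let $\check z_{ie}$ be the $e$-component of the next agent on $Z_e$. For $e\in E_i$ put
\[
\pi_{ie}=\tfrac12(z_{ie}+\check z_{ie}),\qquad f_{ie}=\tfrac12(z_{ie}-\check z_{ie}),
\]
and let
\[
R_i=\sum_{e\in E_i}|\pi_{ie}-q_i|^2+\sum_{e\notin E_i:\ i\in Z_e}|z_{ie}-\check z_{ie}|^2 .
\]
For private and public goods respectively, define
\begin{subequations}\label{mechC}
\begin{align}
\hx_i&=\frac cN+\sum_{e\in E_i}f_{ie}, &
\htax_i&=\check q_i\cdot\sum_{e\in E_i}f_{ie}+\frac12\sum_{e\in E_i}|\pi_{ie}-\check q_i|^2+R_i,\\
\hx_i&=q_i, &
\htax_i&=q_i\cdot\sum_{e\in E_i}(\check q_i-\check z_{ie})+\frac{|E_i|}2|q_i-\check q_i|^2+R_i .
\end{align}
\end{subequations}

\subsection{Results}

\begin{proposition}[Full Implementation and Budget Balance]\label{FIC}
For either problem:
\begin{enumerate}
\item[(a)] Mechanism~\eqref{mechC} is admissible and regular on $\mV$ and has competitive taxes.
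\item[(b)] For $N\ge3$ there is a \emph{reduced version}, with the same best response in the $z$-components and at most one $q$-component, that is admissible, regular and budget balanced on $\mV$. It has $D_i\le(N-1)K$ for all $i$, and $D=(2N-1)K$ on undirected graphs.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix~\ref{appC}. \end{proof}

Here an agent's marginal price rises with the quantity she asks for. This limits her reaction however flat her utility is. The components $q_i$ serve only to make the taxes competitive, and the reduced version gives up that property.

\section{Learning Guarantees}\label{seclearn}

\begin{definition}[Contractive and Tuning-Free Mechanisms]
A mechanism is \emph{contractive} on $\mV_\eta$ if there are a norm and a factor $\theta<1$ such that $\|\beta(m)-\beta(m')\|\le\theta\|m-m'\|$ for all $m,m'$ and all profiles in $\mV_\eta$. It is \emph{tuning-free} if it is admissible and contractive on $\mV_\eta$ for every $\eta$; the norm and $\theta$ may depend on $\eta$. A norm is \emph{monotone} if setting some agents' messages to zero never increases it.
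\end{definition}

The row-sum criterion of~\cite{SA} is contraction in the maximum norm, which is monotone.

Given a norm, let $B(X)$ be the smallest closed ball about the NE that contains $X$. A play sequence $(m_n)$ is an \emph{ABR dynamic} if, for every $n'$, all sufficiently large $n$ satisfy $m_n\in B(\beta(B(\{m_{n'},\dots,m_{n-1}\})))$.

\begin{fact}[{\cite[Theorem 1]{HM}}]
If $\beta$ is a contraction in a given norm, every ABR dynamic for that norm converges to the NE.
\end{fact}

An \emph{averaging dynamic} has the form $m_n=\beta(\sum_{k<n}a_{nk}m_k)$, where the weights are nonnegative, sum to one, and satisfy $a_{nk}\to0$ as $n\to\infty$ for each $k$. Examples are Cournot play and best response to a moving or cumulative average. Balls are convex, so averaging dynamics converge whenever $\beta$ is a contraction.

\subsection{Results}

\begin{proposition}[Contraction]\label{conAB}
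Let $L=\max_i\big(d(o,i)+d(i,o)\big)$. Mechanisms~\eqref{mechA} and~\eqref{mechB} are contractive on $\mV_\eta$, with respective factors
\[
\theta=\Big(\frac{\eta^2-1}{\eta^2+1}\Big)^{1/L}\qquad\text{and}\qquad\theta=\Big(\frac{\eta^2}{\eta^2+1}\Big)^{1/L}.
\]
The norm is a weighted maximum of the Euclidean norms of the message components, so it is monotone.
\end{proposition}
\begin{proof} See Appendix~\ref{appconAB}. \end{proof}

\begin{proposition}[Contraction without Tuning]\label{conC}
Mechanism~\eqref{mechC} and its reduced version are tuning-free, with weighted Euclidean norms. Moreover, for every profile in $\mV$, every averaging dynamic converges to the NE.
\end{proposition}
\begin{proof} See Appendix~\ref{appconC}. \end{proof}

In the unweighted norm, the best response in the $z$-components is only nonexpansive. We construct a second quadratic form that strictly decreases whenever this norm is preserved. Adding a small multiple of it to the squared norm gives contraction.

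\section{Lower bounds on the message dimension}\label{seclow}

None of the lower bounds assumes budget balance, or any particular form of the allocation and tax functions.

\begin{proposition}[Lower Bound, Public Goods]\label{lowpub}
Fix $\eta>1$ and a public goods mechanism that is admissible on $\mV_\eta$.
\begin{enumerate}
\item[(a)] If $F\subseteq\mN$ meets every cycle, then $D(F)\ge(N-1)K$. In particular, on a directed cycle every agent has $D_i\ge(N-1)K$.
\item[(b)] If the mechanism is contractive in a monotone norm, then, for an absolute constant $c_0>0$,
\[
\frac DN\ \ge\ \frac{c_0K\bar g}{\log^3(2N/\bar g)} .
\]
\end{enumerate}
The logarithm in (b) cannot be removed: there are graphs with $\bar g=\Theta(\log N/(\log\log N)^2)$ that carry such a mechanism with $D/N\le4K$.
\end{proposition}
\begin{proof} See Appendix~\ref{applowpub}. \end{proof}

The reason is that an agent's Lindahl price is determined by the public good level and what she hears. It must therefore travel back to her around a cycle. Together with~\eqref{dimB}, part (b) shows that for monotone norms and fixed $K$, average dimension $o(N)$ is possible exactly when $\bar g=o(N)$.

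\begin{proposition}[Lower Bound, Private Goods]\label{lowpr}
Fix $\eta>1$ and a private goods mechanism that is admissible, regular and contractive on $\mV_\eta$.
\begin{enumerate}
\item[(a)] On a directed cycle, at least $N-4K$ agents have $D_i\ge2K$.
\item[(b)] If no agent is heard by all the others, then $D>NK$. For $K=1$, dimension $2$ is therefore optimal on every such graph.
\end{enumerate}
\end{proposition}
\begin{proof} See Appendix~\ref{applowpr}. \end{proof}

\begin{proposition}[Lower Bound, Tuning-Free]\label{lowfree}
For either problem and every graph, a regular tuning-free mechanism has $D\ge(N-1)K\min_ig_i$.
\end{proposition}
\begin{proof} See Appendix~\ref{applowfree}. \end{proof}

As the curvature degenerates, $(N-1)K$ eigenvalues of the linearized best response approach $1$. Stability keeps all eigenvalues in the unit disc, and the absence of short cycles makes their first power sums vanish. This requires many further eigenvalues.

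\begin{theorem}[Optimal Message Dimension]\label{main}
Let $N\ge3$. Consider distributed mechanisms that are admissible, regular, budget balanced and contractive. The least $D^*$ such that every strongly connected graph on $N$ agents carries one with $\max_iD_i\le D^*$ is
\begin{enumerate}
\item[(a)] $2K$, for private goods on any given $\mV_\eta$, provided $N>4K$;
\item[(b)] $(N-1)K$, for public goods on any given $\mV_\eta$;
\item[(c)] $(N-1)K$, for either problem, if the mechanism must be tuning-free.
\end{enumerate}
On each undirected graph, the least total dimension of such a tuning-free mechanism lies between $(2N-2)K$ and $(2N-1)K$.
\end{theorem}
\begin{proof}
The upper bound in (a) follows from Propositions~\ref{FIA} and~\ref{conAB}, and all the others from Propositions~\ref{FIC}(b) and~\ref{conC}. For the lower bounds in (a), (b) and (c), apply Propositions~\ref{lowpr}, \ref{lowpub} and~\ref{lowfree} to the directed cycle. The last lower bound is Proposition~\ref{lowfree} with $g_i=2$.
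\end{proof}

\section{Conclusion}

The two allocation problems have optimality conditions of the same form but different communication needs. With a known curvature bound, private goods need two numbers per good on any network. Public goods need a message load governed by the cycle lengths of the network. The curvature bound can be dispensed with in both problems. This costs a constant average dimension per good on undirected graphs, and exactly $N-1$ on a directed cycle.

\subsubsection*{Future Work}

The correct power of the logarithm in Proposition~\ref{lowpub}(b) lies between $1$ and $3$, and we have not determined it. We do not know whether Propositions~\ref{lowpr} and~\ref{lowfree} hold without regularity, or whether a tuning-free mechanism can contract in a maximum norm when $N\ge3$. As in~\cite{SA}, the budget is balanced only at equilibrium.

\appendix

\section{Proof of Propositions~\ref{FIA} and~\ref{FIB} (Full Implementation)}\label{appAB}

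\emph{Feasibility in~\eqref{mechA}.} We have $\sum_{i\ne o}s_i=\sum_iS_i$. The subtree sizes of the broadcast children of $j$ add up to $k_j-1$, so $\sum_{i\ne o}k_i\check q_i=\sum_j(k_j-1)q_j$. Since $k_o=N$, this gives $\sum_i\hx_i=c$.

\emph{Best responses.} In~\eqref{mechA}, an agent $i\neq o$ may use $(q_i,\hx_i)$ as affine coordinates for her message. Her payoff has negative definite Hessian in these coordinates, and is maximized at $q_i=\check q_i$, $\hx_i=c/N+\phi_i(\check q_i)$. The root's payoff is strongly concave, with first order condition $\nabla v_o(\hx_o)=q_o$.

In~\eqref{mechB}, $\hp_i$ does not depend on $m_i$, the allocation is affine in $m_i$, and the tax is quadratic in $m_i$ with positive definite Hessian. So the payoff is strongly concave. The first order conditions in $s_i$ and $q_o$ are
\[
s_i-\check s_i=\epsilon\big(\nabla v_i(\hx_i)-\hp_i\big),\qquad (N-1)(q_o-\check q_o)=\epsilon\big(\nabla v_o(q_o)-\hp_o\big).
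\]

Both mechanisms are therefore regular, and $\beta$ is the unique solution of
\begin{subequations}\label{BR}
\begin{gather}
\tilde q_i=\check q_i\quad(i\ne o),\qquad \tilde s_i^j=\check s_i^j\quad(j\neq i),\label{BRa}\\
\tilde s_i=S_i+\check q_i+\epsilon\,\phi_i\big(\check q_i+\delta(\tilde s_i-\check s_i)\big)\quad(i\ne o),\label{BRb}\\
(N-1)\tilde q_o-\epsilon\,\phi_o(\tilde q_o)=S_o.\label{BRc}
\end{gather}
\end{subequations}
For private goods, put $\delta=0$ here and ignore the copies.

\emph{Equilibrium.} At a fixed point, \eqref{BRa} says that all $q_i$ have a common value $q$ and all copies of $s_j$ equal $s_j$. Then~\eqref{BRb} says that $s_i$ is the sum of $q+\epsilon\phi_j(q)$ over the collection subtree of $i$. Finally~\eqref{BRc} says that $\sum_j\phi_j(q)=0$, which by~\eqref{kkt} means $q=q^*$. Each step is an equivalence, so there is exactly one NE.

At this NE, $s_i-S_i-q^*=\epsilon f_i^*$ and $(N-1)q^*-S_o=\epsilon f_o^*$. Hence $\hx_i=c/N+f_i^*$ in~\eqref{mechA}, while $\hx_i=q^*$ and $\hp_i=f_i^*$ in~\eqref{mechB}. All penalties vanish, so $\htax_i=q^*\cdot f_i^*$. \qed

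\section{Proof of Proposition~\ref{FIC} (Full Implementation -- Parameter-free)}\label{appC}

(a) The allocation is affine in $m_i$, and the tax is quadratic in $m_i$ with positive definite Hessian. So the mechanism is regular, and the first order conditions define a unique best response. For $e\in E_i$, use $\pi_{ie}$ as the variable, so that $f_{ie}=\pi_{ie}-\check z_{ie}$.

For private goods, the conditions say that $q_i$ is the mean of the $\pi_{ie}$ and that $3\pi_{ie}=\nabla v_i(\hx_i)+2q_i$. Hence $\pi_{ie}=q_i=\nabla v_i(\hx_i)$. For public goods, they say that $\pi_{ie}=q_i$ and $\nabla v_i(q_i)=\sum_{e\in E_i}(q_i-\check z_{ie})$. In both cases
\begin{equation}\label{BRC}
\begin{gathered}
\tilde z_{ie}=2\tilde q_i-\check z_{ie}\quad(e\in E_i),\qquad \tilde z_{ie}=\check z_{ie}\quad(e\notin E_i),\\
(\tilde q_i,\tilde f_i)\text{ fits }i,\quad\text{where }\tilde f_i=\sum_{e\in E_i}(\tilde q_i-\check z_{ie}).
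\end{gathered}
\end{equation}
In particular, $\beta$ depends only on the $z$-components.

Consider a fixed point and an edge $e\in T$ with endpoints $i,j$. The other agents on $Z_e$ copy what they hear, so $\check z_{ie}=z_{je}$ and $\check z_{je}=z_{ie}$. Hence $q_i=q_j$ and $f_{ie}=-f_{je}$. As $T$ is connected, \eqref{kkt} holds. So $q_i=q^*$ and $\sum_{e\in E_i}f_{ie}=f_i^*$ for all $i$.

On a tree there is exactly one antisymmetric flow with these net outflows. It determines $z_{ie}=q^*+f_{ie}$ for $e\in E_i$, and with them all the copies. Conversely, this profile is a fixed point of~\eqref{BRC}. Substitution in~\eqref{mechC} gives the efficient allocation and $\htax_i=q^*\cdot f_i^*$.

(b) Replace each $\check q_i$ by $0$. By~\eqref{BRC}, best responses do not change. For all agents except possibly one, delete $q_i$ from the message and replace it in the formulas by the mean of the $\pi_{ie}$. This restricts the agent to an affine subspace containing her best response. So admissibility, regularity and~\eqref{BRC} are preserved.

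At the NE, $\check z_{ie}+\check z_{je}=2q^*$ on each tree edge. The total tax is therefore $(N-1)|q^*|^2$ for private goods and $-(N-1)|q^*|^2$ for public goods. It suffices to write $|q^*|^2$ at the NE as a sum of polynomials, each in a single agent's message. We add the appropriate multiple of each to the tax of someone who hears that agent. This balances the budget and changes no best response.

Suppose $\mG$ is not a directed cycle. Then some cycle has fewer than $N$ vertices, because a chord of a Hamiltonian cycle creates one. Choose $T$ to contain an edge $e$ of that cycle, and choose $k\notin Z_e$. Let agent $k$ keep $q_k$, and use $|q^*|^2=|q_k|^2$. Every agent has at most $N-1$ components, and on an undirected graph there are $2(N-1)+1$ in all.

Suppose $\mG$ is a directed cycle in which $i+1$ hears $i$. Let $T$ contain $e=\{1,2\}$ and $e'=\{2,3\}$, and keep no $q$-component. At the NE, $z_{1e}+z_{2e}=z_{2e'}+z_{3e'}=2q^*$ and $z_{3e}=z_{2e}$. Hence
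\[
4|q^*|^2=|z_{1e}|^2+2z_{2e}\cdot z_{2e'}+\big(2z_{3e}\cdot z_{3e'}-|z_{3e}|^2\big),
\]
which has the required form. \qed

\section{Proof of Proposition~\ref{conAB} (Contraction)}\label{appconAB}

Put $\rho=(\eta^2-1)/(\eta^2+1)$. In both cases $\theta^L=\rho+2\delta N$, with $\delta=0$ for private goods. Every $H_i$ in~\eqref{incr} satisfies $\|I-\epsilon H_i\|\le\rho$ and $\|\epsilon H_i\|\le2$.

Write $a_i=d(o,i)$ and $b_i=d(i,o)$. For $i\ne o$ we have $g_i\le a_i+b_i\le L$. Assign weights
\[
w(q_i)=\theta^{-b_i},\qquad w(s_i)=\nu_i\theta^{a_i},\qquad w(s_i^j)=\theta^{-k}w(s_j),
\]
where $k$ is the number of edges from $i$ to $j$ along $Z_j$. Let $\|m\|$ be the maximum of $|y|/w(y)$ over all components $y$.

Take two profiles whose difference has $\|\Delta m\|\le1$. We show that $|\Delta\tilde y|\le\theta w(y)$ for every component $y$. In~\eqref{BRa}, $y$ copies a component of weight $\theta w(y)$, so the bound holds.

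By~\eqref{BRc}, $((N-1)I+\epsilon H_o)\Delta\tilde q_o=\Delta S_o$. Also $|\Delta S_o|\le\theta\sum_{j\in C(o)}\nu_j=\theta(N-1)$. Hence $|\Delta\tilde q_o|\le\theta$.

By~\eqref{BRb},
\[
(I+\epsilon\delta H_i)\Delta\tilde s_i=\Delta S_i+(I-\epsilon H_i)\Delta\check q_i+\epsilon\delta H_i\Delta\check s_i .
\]
The inverse of the matrix on the left has norm at most one, so
\begin{equation}\label{est}
|\Delta\tilde s_i|\le(\nu_i-1)\theta^{a_i+1}+\rho\,\theta^{1-b_i}+2\delta|\Delta\check s_i| .
\end{equation}
Now $\theta^{1-b_i}\le\theta^{a_i+1-L}$ and $|\Delta\check s_i|\le\nu_i\theta^{a_i+1-g_i}\le N\theta^{a_i+1-L}$. The last two terms of~\eqref{est} thus add up to at most $\theta^{a_i+1}$. This gives $|\Delta\tilde s_i|\le\theta w(s_i)$. \qed

\section{Proof of Proposition~\ref{conC} (Contraction without Tuning)}\label{appconC}

Let $z\mapsto\tilde z$ be the map~\eqref{BRC}.

\begin{lemma}\label{energy}
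There is a form $W(z)=\sum\omega_{ie}|z_{ie}|^2$, independent of the utilities, with the following property. For every profile in $\mV$ and any two distinct values of $z$, we have $|\Delta\tilde z|\le|\Delta z|$. In case of equality, $W(\Delta\tilde z)<W(\Delta z)$.
\end{lemma}
\begin{proof}
The $\check z_{ie}$ are a permutation of the $z_{ie}$. Expanding the squares in~\eqref{BRC} therefore gives
\[
|\Delta\tilde z|^2=|\Delta z|^2+4\sum_i\Delta\tilde q_i\cdot\Delta\tilde f_i .
\]
In each product, one factor is a change of allocation and the other is the resulting change of $\nabla v_i$. By strict concavity, the product is negative unless both factors vanish. This proves the inequality. In case of equality, for all $i$ and $e$,
\begin{equation}\label{lossless}
|\Delta\tilde z_{ie}|=|\Delta\check z_{ie}|,\qquad\sum_{e\in E_i}\Delta\check z_{ie}=0 .
\end{equation}
Then $W(\Delta z)-W(\Delta\tilde z)=\sum\alpha_{ie}|\Delta\check z_{ie}|^2$, where $\alpha_{ie}$ is the weight of the component $\check z_{ie}$ minus $\omega_{ie}$. Any numbers $\alpha_{ie}$ that sum to zero around each $Z_e$ arise from some weights.

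Root $T$, and let $\nu_e$ be the number of vertices below $e$. Put $\alpha_{ie}=-1/\nu_e$ at the lower endpoint of $e$. Split the amount $1/\nu_e$ into positive values $\alpha_{ie}$ for the other agents on $Z_e$, giving the upper endpoint at least $1/(\nu_e+1/N)$.

Consider an agent $i$ with parent edge $e_0$, and let $e$ range over her child edges. By~\eqref{lossless} and Cauchy--Schwarz,
\[
\frac{|\Delta\check z_{ie_0}|^2}{\nu_{e_0}}\le\frac{\sum_e(\nu_e+1/N)}{1+\sum_e\nu_e}\ \sum_e\alpha_{ie}|\Delta\check z_{ie}|^2 .
\]
The fraction on the right is less than one. So $\sum\alpha_{ie}|\Delta\check z_{ie}|^2$ is positive unless every term with $\alpha_{ie}>0$ vanishes. In that case~\eqref{lossless} gives $\Delta z=0$.
\end{proof}

\emph{Contraction on $\mV_\eta$.} By~\eqref{incr} and~\eqref{BRC},
\[
\Delta\tilde q_i=(|E_i|I+H_i)^{-1}\sum_{e\in E_i}\Delta\check z_{ie}.
\]
So $\Delta\tilde z=J_H\Delta z$, where $J_H$ is continuous in $H=(H_i)$, and $H$ ranges over a compact set determined by $\eta$. Each $J_H$ is the linear part of the best response for a quadratic profile, so Lemma~\ref{energy} applies to it.

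On the compact set of pairs $(y,H)$ with $|y|=1$, the function $|y|^2-|J_Hy|^2$ is nonnegative. The function $W(y)-W(J_Hy)$ is bounded, and is positive on a neighborhood of the zeros of the first. Thus, for small $t>0$, the formula $\|y\|^2=|y|^2+tW(y)$ defines a norm with $\|J_Hy\|<\|y\|$ on this set. By compactness the ratio is at most some $\theta<1$.

Finally, $|\Delta\tilde q|$ is at most a constant times $\|\Delta z\|$. So $\beta$ contracts the norm $(\|z\|^2+t'|q|^2)^{1/2}$ for small $t'>0$.

\emph{Averaging dynamics on $\mV$.} Let $z^*$ be the equilibrium value. By Lemma~\ref{energy}, the sequence $z_n$ is bounded. Let $\Gamma$ be its compact set of limit points. The distance from $\sum_ka_{nk}z_k$ to the convex hull of $\Gamma$ tends to zero. By continuity, every $z\in\Gamma$ is the image of some $z'$ in that hull.

Among the points of $\Gamma$ farthest from $z^*$, choose $z$ to maximize $W(z-z^*)$. Then $|z'-z^*|\ge|z-z^*|$. Euclidean balls are strictly convex, so $z'$ lies in $\Gamma$ and is also farthest from $z^*$. Unless $z'=z^*$, Lemma~\ref{energy} gives $W(z'-z^*)>W(z-z^*)$, a contradiction. Hence $\Gamma=\{z^*\}$. The $q$-components converge too, since $2\tilde q_i=\tilde z_{ie}+\check z_{ie}$ for $e\in E_i$. \qed

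\section{Proof of Proposition~\ref{lowpub} (Lower Bound -- Public goods)}\label{applowpub}

For $\ell\in\R^{NK}$ consider the profile $v_i(x)=\ell_i\cdot x-|x|^2/2$, which lies in every $\mV_\eta$. Let $m(\ell)$ be its NE. The first lemma holds for either problem.

\begin{lemma}\label{baire}
For an admissible mechanism and a subspace $\Lambda\subseteq\R^{NK}$, the restriction of $m(\cdot)$ to $\Lambda$ is continuous on some nonempty open subset of $\Lambda$.
\end{lemma}
\begin{proof}
Payoffs are jointly continuous in $(\ell,m)$, so $m(\cdot)$ has a closed graph. Hence the sets $\{\ell\in\Lambda:|m(\ell)|\le n\}$ are closed. By Baire's theorem, one of them has nonempty interior. A bounded map with closed graph is continuous.
\end{proof}

\begin{lemma}\label{cut}
Let $F$ meet every cycle that contains a vertex of $\mA\subseteq\mN$. If $\mA=\mN$, or if the mechanism is contractive in a monotone norm, then $D(F)\ge(|\mA|-1)K$.
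\end{lemma}
\begin{proof}
Assume $\mA\neq\emptyset$. Let $\Lambda$ consist of the $\ell$ that vanish outside $\mA$ and have $\sum_i\ell_i=0$. It has dimension $(|\mA|-1)K$, and the efficient allocation is $0$ throughout. Take $\ell,\ell'\in\Lambda$, with equilibria $m,m'$.

\emph{Claim: if $m$ and $m'$ agree on $\mN(i)$, then $m_i=m_i'$ and $\ell_i=\ell_i'$.} Against these neighbors, both messages give $i$ the allocation $0$. Each is optimal for some utility, so they carry the same tax. Since the best response is unique, $m_i=m_i'$. Thus $m$ remains an NE when $\ell_i$ alone is replaced by $\ell_i'$. Efficiency for that profile forces $\ell_i'=\ell_i$.

Now suppose that $m$ and $m'$ agree on $F$. Order the strongly connected components of $\mG-F$ so that each hears only itself, $F$ and earlier components. We show by induction that $m$ and $m'$ agree on each component $S$.

If $S$ is a single vertex, the claim applies. Otherwise every vertex of $S$ lies on a cycle avoiding $F$, so $S$ is disjoint from $\mA$; this case does not occur when $\mA=\mN$. The agents of $S$ then have the same utilities under $\ell$ and $\ell'$. Let $m''$ equal $m'$ on $S$ and $m$ elsewhere. Under $\ell$, the restriction of $\beta(m'')-\beta(m)$ to $S$ is $m''-m$. Monotonicity gives $\|m''-m\|\le\theta\|m''-m\|$, so $m''=m$.

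Hence $m=m'$, and the claim gives $\ell=\ell'$. The map $\ell\mapsto(m_i(\ell))_{i\in F}$ is therefore injective on $\Lambda$. By Lemma~\ref{baire} and invariance of domain, $D(F)\ge\dim\Lambda$.
\end{proof}

Part (a) is the case $\mA=\mN$. For part (b) we need a standard region growing estimate~\cite{LR,ENSS}, which we prove in the form required. Below, $C$ and $C'$ are absolute constants.

\begin{lemma}\label{grow}
For each integer $1\le r\le N/4$, some set $F$ meets every cycle through $\mA_r=\{i:g_i>4r\}$ and has $D(F)\le C(D/r)\log^2(2N/r)$.
\end{lemma}
\begin{proof}
If $r<\ln(2N/r)$, take $F=\mN$. Otherwise put
\[
w_i=D_i+D/N,\qquad b=rD/N,\qquad\gamma=(2N/r)^{1/r}-1\le\frac{2\ln(2N/r)}r .
\]
We show by induction on $|U|$ that the cycles through $\mA_r$ in the subgraph induced on $U$ can be met with weight at most $\gamma\,w(U)\max\{0,\log_2(w(U)/b)\}$. The case $U=\mN$ proves the lemma, since $w(\mN)=2D$.

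If there is no such cycle, there is nothing to prove. Otherwise let $a\in\mA_r$ lie on a cycle in $U$. Let $B_k$ be the set of vertices at distance $1,\dots,k$ from $a$ within $U$. Since $g_a>4r$, the set $B_{2r}$ is disjoint from its analogue in the reversed graph. Reversing all edges if necessary, we may assume $w(B_{2r})\le w(U)/2$.

The cycle gives $|B_r|\ge r$, so $w(B_r)\ge b$. As $w(B_{2r})\le2D=(1+\gamma)^rb$, some $k$ with $r\le k<2r$ has $w(B_{k+1}\setminus B_k)\le\gamma w(B_k)$. Delete this layer. No remaining edge within $U$ leaves $B_k$, so each remaining cycle lies in $B_k$ or in $U\setminus B_{k+1}$. Apply the induction hypothesis to these two sets. The cost of the layer is absorbed, because $1+\log_2(w(B_k)/b)\le\log_2(w(U)/b)$.
\end{proof}

\emph{Part (b).} If $\bar g<8$, use $D\ge(N-1)K$. Otherwise let $r_0=\lfloor\bar g/8\rfloor\ge\bar g/16$. We have
\[
\sum_{r_0\le r\le N/4}|\mA_r|\ \ge\ \sum_i\Big(\frac{g_i}4-r_0\Big)\ \ge\ \frac{N\bar g}8 .
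\]
Apply Lemmas~\ref{cut} and~\ref{grow} for each such $r$, and add:
\[
K\Big(\frac{N\bar g}8-\frac N4\Big)\le CD\log^2\frac{2N}{r_0}\sum_{r_0\le r\le N/4}\frac1r\le C'D\log^3\frac{2N}{\bar g}.
\]
The left side is at least $KN\bar g/16$, which proves (b).

\emph{The example.} Let $g\ge3$ and $p=\lceil g\ln g\rceil$. The agents are the points of $\mathbb Z_g^p$ together with a path $h_1,\dots,h_{g-1}$. Agent $h_1$ hears every point, and $h_{k+1}$ hears $h_k$. A point $u$ hears $h_{g-1}$ and every $u+\xi$ with $0\ne\xi\in\{0,1\}^p$. Every cycle has length at least $g$, and $\bar g=g=\Theta(\log N/(\log\log N)^2)$.

Use mechanism~\eqref{mechB} with $o=h_1$, but replace the copies of the $s_u$ as follows. The linear map
\[
(s_u)\mapsto(y_u),\qquad y_u=\sum_{\xi\in\{0,1\}^p}(-1)^{\xi_1+\dots+\xi_p}s_{u+\xi},
\]
is a tensor power of the cyclic difference operator. Its rank is therefore $(g-1)^pK\le NK/g$. Each path agent quotes a vector in its image. Quadratic penalties make $h_1$ quote $y$ and make the others copy it. Define $\check s_u$ as the value of $y_u$ quoted by $h_{g-1}$, minus the terms with $\xi\ne0$, all of which $u$ hears.

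At a fixed point $\check s_u=s_u$, so Appendix~\ref{appAB} applies unchanged. In Appendix~\ref{appconAB}, keep $\theta$, and give the new components successively large enough weights. Then $|\Delta\check s_u|$ is bounded independently of $\delta$. Since $\rho<\theta^L$, \eqref{est} gives contraction for a sufficiently small $\delta>0$. The total dimension is at most $(2N+N+g^2)K\le4NK$. \qed

\section{Proof of Proposition~\ref{lowpr} (Lower Bound -- Private goods)}\label{applowpr}

We first linearize an admissible, regular, contractive mechanism for either problem. By Lemma~\ref{baire}, choose $\ell^0\in\R^{NK}$ near which $m(\cdot)$ is continuous, and put $m^0=m(\ell^0)$. At $m^0$, let
\[
M=\frac{\partial}{\partial m}\big(-\nabla_{m_i}u_i\big)_{i\in\mN},\qquad X_i=\frac{\partial\hx_i}{\partial m_i},\qquad Y_i=\frac{\partial\hx_i}{\partial m}.
\]
The $i$th block row of $M$, and the matrix $Y_i$, involve only $i$ and $\mN(i)$. The diagonal blocks $A_i$ of $M$ are positive definite. Let $A=\operatorname{diag}(A_i)$.

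The map $\beta$ is continuous and solves the first order conditions. By the implicit function theorem, it has Jacobian $J=I-A^{-1}M$ at $m^0$. Contraction implies that $J$ has spectral radius below one, so $M$ is invertible. A second application of the theorem shows that $m(\cdot)$ is differentiable at $\ell^0$.

Write a direction in $V=\R^{NK}$ as $\dot\ell_i=\dot q+\dot f_i$ with $\sum_i\dot f_i=0$, and let $\dot m$ be the derivative of the NE in this direction. Differentiating the first order conditions and the efficient allocation gives
\begin{equation}\label{lin}
(M\dot m)_i=X_i^{\top}(\dot q+\dot f_i),\qquad
Y_i\dot m=\begin{cases}\dot f_i&\text{(private goods)},\\ \dot q&\text{(public goods)}.\end{cases}
\end{equation}

Each $X_i^\top$ is injective. Indeed, suppose $X_i^\top y=0$, and take $\dot\ell_i=y$ and $\dot\ell_j=0$ for $j\neq i$. Then $\dot m=0$, whereas $Y_i\dot m$ equals $(1-1/N)y$ or $y/N$. So $y=0$. It follows that $\dot\ell\mapsto\dot m$ is injective. Let $V_0=\{\dot q=0\}$, a subspace of dimension $(N-1)K$.

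(a) Number the agents $0,\dots,N-1$ so that $i$ hears $i-1$. We may assume $D_0<2K$, since otherwise no agent has dimension below $2K$. For $0\le i\le N-1$ let
\[
U_i=\{\dot\ell\in V_0:\ \dot m_0=0,\ \dot f_1=\dots=\dot f_i=0\}.
\]
By~\eqref{lin} and the invertibility of the $A_j$, we have $\dot m_0=\dots=\dot m_i=0$ on $U_i$.

Call $i\in\{1,\dots,N-1\}$ \emph{free} if $\dot f_i$ maps $U_{i-1}$ onto $\R^K$, that is, if $\dim U_{i-1}-\dim U_i=K$. Each of these differences is at most $K$, while $\dim U_0\ge(N-1)K-D_0$ and $U_{N-1}=0$. So at most $D_0$ indices are not free. A free index $i$ has two properties.
\begin{enumerate}
\item[(i)] \emph{$\dot m_i$ has rank at least $K$ on $V_0$.} This holds because $\dot f_i=X_i\dot m_i$ on $U_{i-1}$.
\item[(ii)] \emph{On $V$, $\dot m_{i-1}=0$ implies $\dot q=0$.} Add an element of $U_{i-1}$ to make $\dot q+\dot f_i=0$. This changes neither $\dot q$ nor $\dot m_{i-1}$. Now~\eqref{lin} gives $\dot m_i=0$, then $\dot f_i=0$, and hence $\dot q=0$.
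\end{enumerate}
If $i$ and $i+1$ are both free, the kernel of $\dot m_i$ lies in $V_0$ and has codimension at least $K$ there. Hence $D_i\ge2K$. There are at least $N-2-2D_0\ge N-4K$ such $i$.

(b) Injectivity gives $D\ge NK$. If $D=NK$, then $\dot m$ ranges over all of $\R^D$, and $\dot q$ is a nonzero linear function of it. By~\eqref{lin}, for every $i$ this function depends only on $\dot m_i$ and $(\dot m_j)_{j\in\mN(i)}$. Each agent is unheard by some other agent, so $\dot q$ depends on no $\dot m_j$. This is a contradiction. \qed

\section{Proof of Proposition~\ref{lowfree} (Lower Bound -- Tuning-free)}\label{applowfree}

Keep the linearization of Appendix~\ref{applowpr}, and put $x_i^0=\hx_i(m^0)$. For $h\in(0,\infty)^N$, subtract $\frac12(h_i-1)|x-x_i^0|^2$ from $v_i$. The new profile has Hessians $-h_iI$ and the same efficient allocation.

Its NE is still $m^0$. Indeed, increasing $h_i$ leaves the payoff at the allocation $x_i^0$ unchanged and raises no other payoff. So its NE and $m^0$ are both equilibria for the parameters $\max\{h_i,1\}$, and they coincide by uniqueness.

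For the new profile, the $i$th block row of $M$ gains the term $(h_i-1)X_i^\top Y_i$, and $A_i$ gains $(h_i-1)X_i^\top X_i$. Call the resulting matrices $M(h)$ and $A(h)$. As the mechanism is tuning-free, $J(h)=I-A(h)^{-1}M(h)$ has spectral radius below one for every positive $h$. We find a limit $J_0$ of such matrices that fixes $\dot m$ for all $\dot\ell\in V_0$.

\emph{Private goods.} Fix $i$, and set $h_i=0$ and $h_j=1$ for $j\ne i$. We claim that $M(h)$ is invertible. Suppose $M(h)w=0$, and put $y=Y_iw$. By~\eqref{lin}, $w$ is the vector $\dot m$ for the direction $\dot\ell_i=y$, $\dot\ell_j=0$. Hence $y=(1-1/N)y$, so $y=0$ and $w=0$.

The spectral bound gives $|\det M(h)|\le2^D\det A(h)$ for positive $h$, and by continuity also at the point just considered. So $A_i-X_i^\top X_i$ is invertible, and this holds for every $i$. Therefore $J(h)$ converges to $J_0=J(0)$ as $h\to0$. For $\dot\ell\in V_0$, equation~\eqref{lin} gives $M(0)\dot m=0$, so $J_0\dot m=\dot m$.

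\emph{Public goods.} Let all $h_i=1+t$, with $t\to\infty$. The matrices $A_i(h)^{-1}$ are bounded. Since $X_i^\top$ is injective,
\[
A_i(h)^{-1}X_i^\top=A_i^{-1}X_i^\top\big(I+tX_iA_i^{-1}X_i^\top\big)^{-1}=O(1/t).
\]
So $J(h)$ is bounded, and we let $J_0$ be a limit point. For $\dot\ell\in V_0$, equation~\eqref{lin} gives $(M(h)\dot m)_i=X_i^\top\dot f_i$. Hence $(I-J(h))\dot m\to0$, and $J_0\dot m=\dot m$.

\emph{Counting eigenvalues.} In both cases the $D$ eigenvalues $\lambda_j$ of $J_0$ lie in the closed unit disc, and at least $(N-1)K$ of them equal $1$. Put $g=\min_ig_i$. The nonzero blocks of $J_0$ lie on edges of $\mG$, so $\sum_j\lambda_j^k=\operatorname{tr}J_0^k=0$ for $1\le k<g$. The function
\[
\Phi(\lambda)=1+2\operatorname{Re}\sum_{k=1}^{g-1}\Big(1-\frac kg\Big)\lambda^k
\]
is harmonic, and equals $|1+\lambda+\dots+\lambda^{g-1}|^2/g$ on the unit circle. It is therefore nonnegative on the disc, and $\Phi(1)=g$. Thus
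\[
D=\sum_j\Phi(\lambda_j)\ \ge\ g\,(N-1)K . \tag*{\qedsymbol}
\]

\end{document}
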